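\documentclass[12pt]{article}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\Im{{\rm Im}\,}
\def\Re{{\rm Re}\,}

\begin{document}
\begin{titlepage}
\begin{center}
{\Large \bf Exact limits on the relative yield of charged and neutral heavy meson pairs in $e^+e^-$ annihilation near threshold\\}
\vspace{0.3in}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{0.3in}

\begin{abstract}
The charged-to-neutral yield ratio for $B\bar B$ and $D\bar D$ pairs is considered to all orders in the Coulomb interaction and in the isotopic mass difference, and without assuming that isospin is conserved within the range of the strong forces. An exact identity is derived that holds for arbitrary dynamics at short distances. It gives a closed expression for the ratio with a strict error bound, set by the isospin-breaking energy and two dwell times. It also gives a limit on the charge asymmetry for any number of open channels. With two open channels both bounds are the best possible. The variation of the ratio across a resonance is restricted by a sum rule that is independent of the isovector interaction and has an optimal constant. Consequences for the $\psi(3770)$ and the $\Upsilon(4S)$ are discussed.
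\end{abstract}
\end{titlepage}

\section{Introduction}

Measurements with heavy mesons produced at the $\psi(3770)$ and $\Upsilon(4S)$ resonances often rely on the ratio
\beq
R\equiv R^{c/n}={\sigma(e^+e^-\to P^+P^-)\over\sigma(e^+e^-\to P^0\bar P^0)}~,\qquad P=D,\,B~.
\eeq
For $D$ mesons BESIII \cite{bes} finds $R=0.7829\pm0.0094$. For $B$ mesons the average at the peak is $1/R=0.951\pm0.028$. Belle and Belle II \cite{belle} have recently measured the energy dependence of the ratio and the mass difference $m_{B^0}-m_{B^+}=0.495\pm0.024\pm0.005$ MeV, and they strongly disfavor a description by phase space alone.

The early calculations included the Coulomb attraction of point-like mesons \cite{am} and the effects of form factors \cite{ff}. Voloshin \cite{v03,v04} brought in the strong scattering phase. His formula, of first order in the Coulomb interaction, predicted a rapid variation of $R$ across the resonance. Dubynskiy, Le Yaouanc, Oliver, Raynal and Voloshin \cite{dlorv} then showed that the phase in this formula should be the isovector one, $\delta_1$, so that the variation is smooth. Their result has two limitations. It is of first order, and the extension to higher orders was regarded as ambiguous \cite{v18}. It also assumes exact isospin symmetry at distances shorter than the range $a$ of the strong interaction.

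Higher orders have been summed for $S$-wave pairs under the same assumption \cite{lv}. The threshold splitting is also kept exactly in a recent study of pole couplings with contact interactions \cite{dong}. Isospin violation at all distances is included in numerical solutions of potential models \cite{ms}, most recently with six channels \cite{sm}. There, three sets of isovector potentials describe the present data and give very different predictions, with deviations of tens of percent, at higher energies. It is therefore of interest to find which statements about $R$ hold in every such model.

The purpose of this paper is to derive such statements, with both limitations removed. Section 2 contains an exact identity for the production amplitudes, and the resulting all-orders expression for $R$ with a bound on its error. In Section 3 we find the best possible limit on the charge asymmetry and extend it to additional open channels. In Section 4 we derive limits on the variation of $R$ that require no knowledge of the isovector interaction. Numerical estimates are given in Section 5, and Section 6 contains a remark on Kaons and a summary.

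Several ingredients are borrowed. The division of space into two regions is that of the $R$-matrix theory \cite{rmat}, and the dwell times are those of Wigner and Smith \cite{ws}. The inverse process and exact Coulomb waves were used for this problem in Ref.~\cite{v03}. The idea that a symmetry violation accumulates with the time spent in the interaction region is familiar from the Larmor clock \cite{larmor} and from isospin mixing in nuclei \cite{hrw}. To our knowledge the identity (\ref{id}) and the bounds that follow from it are new.

\section{Exact expression for the yield ratio}

The result of Ref.~\cite{dlorv} reads
\beq
R=1+{1\over v}\,\Im\left[e^{2i\delta_1}\int_a^\infty f^2(pr)\,V(r)\,dr\right],\qquad
f(x)=\left(1+{i\over x}\right)e^{ix}~.
\label{first}
\eeq
Here $p$ and $v=p/m$ are the momentum and the velocity of each meson, and $V=2(m_c-m_n)-\alpha/r$ is the difference of the potentials in the charged ($c$) and neutral ($n$) channels. The formula of Ref.~\cite{v04} has the resonant phase in place of $\delta_1$. We show in this section that, when only these two channels are open,
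\beq
\left|{R\over R_0}-1\right|\le(1+R)\,e^{\zeta/2}\,\kappa~,\qquad
R_0={1\over|\mu+\nu\,e^{2i\delta_1}|^2}~,\qquad
\kappa=\epsilon\sqrt{\tau_p\,\tau_d}~.
\label{main}
\eeq
The quantities $\mu$, $\nu$ and $\zeta$ are fixed by the known Coulomb wave functions. The energy $\epsilon$ measures the isospin violation at $r<a$, and $\tau_p$ and $\tau_d$ are two dwell times. All of them are defined below. No parameter is assumed to be small.

We start with the outer region, $r>a$. As in the earlier work, the motion there is nonrelativistic with a common mass $m$ in the kinetic term, and the emission of real photons is left out. The radial functions obey
\beq
u_j''+\left(p_j^2-{2\over r^2}+\delta_{jc}\,{m\alpha\over r}\right)u_j=0~,\qquad j=c,n~.
\label{outer}
\eeq
For any two radial functions we define
\beq
\la u,w\ra={1\over i\,m}\,(u\,w'-u'w)\Big|_{r=a}~,
\eeq
so that $\la u^*,u\ra$ is the outward flux. Let $f_j$ be the outgoing solutions of eq.~(\ref{outer}) with unit flux. In particular $f_n=f(p_nr)/\sqrt{2v_n}$. At $r=a$ the value and the derivative of $f_n$ can be expanded as
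\beq
f_n=\mu\,f_c+\nu\,f_c^*~,\qquad \mu=\la f_c^*,f_n\ra~,\qquad \nu=\la f_n,f_c\ra~.
\label{munu}
\eeq
The phase of $f_c$ is chosen to make $\mu$ positive. The flux normalization gives $\mu^2-|\nu|^2=1$, so that we can write
\beq
\mu=\cosh{\zeta\over2}~,\qquad
|\nu|=\sinh{\zeta\over2}={|L_c-L_n|\over2\sqrt{\Im L_c\;\Im L_n}}~,
\label{zeta}
\eeq
where $L_j=f_j'(a)/f_j(a)$.

Everything else is counted as the inner region. It may contain quarkonium levels, four-quark states, and closed channels such as $B^*\bar B$ at all distances. We denote its scalar product, taken without complex conjugation, by $(\phi,\psi)$, and set $\|\phi\|^2=(\phi^*,\phi)$. The inner Hamiltonian $H$ is real, by time reversal invariance, and together with eq.~(\ref{outer}) it defines a self-adjoint problem. The only property of $H$ that enters the calculation is Green's formula
\beq
(\phi,H\psi)-(H\phi,\psi)=-i\sum_j\la\phi_j,\psi_j\ra~,
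\label{green}
\eeq
where $\phi_j$ and $\psi_j$ are the radial functions in the open channels. For a potential model this is an integration by parts.

Let $U$ be the interchange of the $u$ and $d$ quarks. It is a real symmetric operator with $U^2=1$ that exchanges the channels $c$ and $n$. Isoscalar states are even under $U$, and neutral isovector states are odd. The inner isospin violation is described by
\beq
W=H-UHU~,\qquad \epsilon=\|W\|~.
\eeq
For example, an extra potential $V(r)$ in the charged channel gives $\epsilon=\max_{r<a}|V|$. The pairs are produced by the current of the heavy quark, which is a real inner source $s$ with $Us=s$.

Two kinds of solutions at energy $E$ are needed. The produced wave $\Psi$ satisfies $(H-E)\Psi=s$ and equals $A_jf_j$ at $r>a$. We write
\beq
J=|A_c|^2+|A_n|^2~,\qquad z_j=A_j/\sqrt J~,\qquad \Pi=(s,\Psi)~.
\eeq
Thus $R=|z_c/z_n|^2$, and $\Pi$ is the vacuum polarization up to normalization. Eq.~(\ref{green}) applied to $\Psi^*$ and $\Psi$ shows that the total outgoing flux is $2\,\Im\Pi$.

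A scattering wave $\chi$ satisfies $(H-E)\chi=0$ and equals $x_jf_j^*+y_jf_j$ at $r>a$. The incoming amplitudes $x_j$ can be chosen freely. Eq.~(\ref{green}) applied to $\chi$ and $\Psi$ gives the reciprocity relation
\beq
(\chi,s)=-i\sum_jx_jA_j~.
\label{recip}
\eeq
From now on we choose
\beq
x_c=-z_n~,\qquad x_n=z_c~.
\label{dark}
\eeq
This wave has unit incoming flux and satisfies $(\chi,s)=0$. It does not annihilate into $e^+e^-$, and we call it the dark wave.

The main step is to apply eq.~(\ref{green}) to $\Psi$ and the mirror image $U\chi$ of the dark wave. By the definition of $W$ one has $(H-E)U\chi=WU\chi$, and also $(U\chi,s)=(\chi,s)=0$. The left side of eq.~(\ref{green}) therefore equals $-(U\chi,W\Psi)$. By eq.~(\ref{munu}) the sum on the right side is
\beq
A_c\la\chi_n,f_c\ra+A_n\la\chi_c,f_n\ra=A_c\,(\mu x_n+\nu y_n)+A_n\,(\mu x_c-\nu y_c)~.
\eeq
Inserting eq.~(\ref{dark}) and dividing by $\sqrt J$, we find the exact identity
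\beq
\mu\,(z_c^2-z_n^2)+\nu\,(z_c\,y_n-z_n\,y_c)=M~,\qquad
M=-{i\over\sqrt J}\,(U\chi,W\Psi)~.
\label{id}
\eeq
The Cauchy--Schwarz inequality gives
\beq
|M|\le\epsilon\sqrt{\tau_p\,\tau_d}=\kappa~,\qquad
\tau_p={\|\Psi\|^2\over J}~,\qquad \tau_d=\|\chi\|^2~.
\label{kappa}
\eeq
Each $\tau$ is an inner probability divided by a flux. So $\tau_p$ is the dwell time of the produced wave and $\tau_d$ is that of the dark wave, both with the isospin violation fully included. In eq.~(\ref{kappa}) one may replace $\epsilon$ by $\|W\Psi\|/\|\Psi\|$, which also covers models with unbounded $W$.

We can now derive eq.~(\ref{main}). With two open channels the dark wave is unique up to a factor. The wave $\chi^*$ is also dark and has incoming amplitudes $y_j^*$. Hence $y_j=S\,x_j^*$ with $|S|=1$, and the coefficient of $\nu$ in eq.~(\ref{id}) is $x_ny_n+x_cy_c=S$. We define $\delta_1$ as the phase of the dark wave in the neutral channel:
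\beq
e^{2i\delta_1}={y_n\over x_n}=S\,{z_c^*\over z_c}~.
\label{d1}
\eeq
At $W=0$ the dark wave is the isovector inner solution, and $\delta_1$ is its phase shift when it is matched to a free wave of momentum $p_n$. This definition removes the ambiguity noted in Ref.~\cite{v18}.

Let $q=|z_c|^2=R/(1+R)$. Multiplying eq.~(\ref{id}) by $z_c^*/z_c$ and using the triangle inequality, we get
\beq
\Big|\,|\mu q+\nu e^{2i\delta_1}|-\mu\,(1-q)\,\Big|\le|M|~.
\label{tri}
\eeq
The sum of the two terms on the left is at most $\mu+|\nu|=e^{\zeta/2}$. The difference of their squares is
\beq
2\mu q\left[\mu+\Re(\nu e^{2i\delta_1})\right]-1=q\left(1+{1\over R_0}\right)-1={R/R_0-1\over1+R}~.
\eeq
Together with eq.~(\ref{kappa}) this proves eq.~(\ref{main}).

At $W=0$ one has $R=R_0$ exactly. To recover eq.~(\ref{first}), note that $(f_nf_c'-f_n'f_c)'=mVf_nf_c$. Hence $\nu=i\int_a^\infty Vf_nf_c\,dr$, with the usual damping of the oscillations at infinity. In the first order $\nu=(i/2v)\int_a^\infty Vf^2dr$ and $R_0=1-2\,\Re(\nu e^{2i\delta_1})$, which is eq.~(\ref{first}). The term $M$ is also of first order in the isospin violation, and it is absent from that formula.

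We conclude this section by expressing the dwell times through amplitudes. The time $\tau_d$ is the Wigner--Smith delay \cite{ws} in the incoming state (\ref{dark}) plus a known kinematical term. For the produced wave, eq.~(\ref{green}) taken at two energies gives
\beq
(E'-E)\,(\Psi_E^*,\Psi_{E'})=\Pi(E')-\Pi^*(E)-i\sum_jA_j^*(E)\,A_j(E')\,\la f_j^*(E),f_j(E')\ra~.
\label{gram}
\eeq
Denoting the energy derivative by a dot, we find in the limit $E'\to E$
\beq
\tau_p={\Re\dot\Pi\over J}+\sum_j|z_j|^2\left[{d\arg A_j\over dE}+\Im\la f_j^*,\dot f_j\ra\right].
\label{taup}
\eeq
The last term is kinematical and describes the flight to $r=a$. For Breit--Wigner amplitudes, $A_j\propto\Pi=1/(E_0-E-i\Gamma/2)$ with constant $\Gamma$, the other terms add up to $1/\Gamma$ at every energy. In particular $\tau_p$ has no peak at the resonance.

\section{The best possible limit on the charge asymmetry}

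The phase $\delta_1$ is not known at present, so it is useful to have a limit that does not contain it. Let ${\cal A}=(R-1)/(R+1)=|z_c|^2-|z_n|^2$. One has $|{\cal A}|\le|z_c^2-z_n^2|$, and by flux conservation the coefficient of $\nu$ in eq.~(\ref{id}) is at most one in absolute value. Therefore
\beq
X\equiv\max\left\{0,~|{\cal A}|\cosh{\zeta\over2}-\sinh{\zeta\over2}\right\}\le|M|\le\kappa~.
\label{bound}
\eeq
For isospin-symmetric inner dynamics this reduces to
\beq
e^{-\zeta}\le R\le e^{\zeta}\qquad(W=0)~.
\label{band}
\eeq
For a given $a$ the quantity $X$ is obtained directly from the data. It is the part of the asymmetry that no isospin-symmetric inner interaction can account for.

The derivation extends to additional open channels. Let $k$ label the pairs of channels exchanged by $U$, such as the charged and neutral $B^*\bar B$. Each pair has its own parameters $\nu_k$ and $\zeta_k$ and its summed cross section $\sigma_k$. The pair under study is $k=1$, and $J$, ${\cal A}$ and $\zeta$ refer to it. We keep the incoming amplitudes (\ref{dark}) in this pair and set all the others to zero, so that $\chi$ is still dark.

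Each further pair adds $\nu_k(A_{kc}y_{kn}-A_{kn}y_{kc})/\sqrt J$ to the left side of eq.~(\ref{id}). A channel that $U$ maps to itself adds nothing, because both waves in it are outgoing and $\la f,f\ra=0$. Since $\sum|y|^2=1$ over all channels, the Cauchy--Schwarz inequality gives
\beq
|{\cal A}|\cosh{\zeta\over2}\le\left(\sum_k{\sigma_k\over\sigma_1}\,\sinh^2{\zeta_k\over2}\right)^{1/2}+\kappa~.
\label{multi}
\eeq
Thus eqs.~(\ref{bound}) and (\ref{band}) are unchanged by inelasticity into channels of the second kind. Eq.~(\ref{multi}) also sets a general limit on the enhancement, found in the model of Ref.~\cite{sm}, of the asymmetry in a weakly produced pair.

We now show that with two open channels the bounds (\ref{main}) and (\ref{bound}) cannot be improved as functions of $\zeta$ and $\kappa$. Choose a phase $\delta$ such that $\nu e^{2i\delta}=-|\nu|$. By eq.~(\ref{munu}), at $r=a$
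\beq
f_n^*+e^{2i\delta}f_n=e^{-\zeta/2}\,(f_c^*+e^{2i\delta}f_c)~.
\label{align}
\eeq
Let $b$ be the logarithmic derivative of this function, which is real. If it is infinite, an arbitrarily close value of $\delta$ can be used instead.

Take an inner region that consists of one isoscalar and one isovector level, with amplitudes $c_0$ and $c_1$. They are coupled at $r=a$ to the waves $u_{0,1}=(u_c\pm u_n)/\sqrt2$ according to
\beq
\begin{aligned}
&(E_0-E)\,c_0+{\epsilon\over2}\,c_1+g_0u_0=s_0~,\qquad u_0'-b\,u_0=m\,g_0c_0~,\\
&(E_1-E)\,c_1+{\epsilon\over2}\,c_0+g_1u_1=0~,\qquad\ \ u_1'-b\,u_1=m\,g_1c_1~,
\end{aligned}
\label{model}
\eeq
where $s_0$ is the source. This system satisfies eq.~(\ref{green}) and has $\|W\|=\epsilon$. Fix $g_1$ and a number $0<\lambda<1$, set $g_0=-\epsilon g_1/[2\lambda(E_1-E)]$, and let $E_1\to\infty$.

The dark wave has $s_0=c_0=0$. Then $u_0=-\lambda u_1$, and both logarithmic derivatives tend to $b$. Using eqs.~(\ref{align}) and (\ref{dark}) one finds in the limit
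\beq
{z_n\over z_c}=e^{-\zeta/2}\,{1-\lambda\over1+\lambda}~,\qquad y_j=e^{2i\delta}x_j~.
\eeq
The left side of eq.~(\ref{id}) is then $\mu{\cal A}-|\nu|$ times a phase, so that $|M|=X$.

In the produced wave $u_{0,1}=O(|g_0c_0|+|g_1c_1|)$, because $L_j\ne b$. The second line of eq.~(\ref{model}) then gives $c_1/c_0\to0$. Inside, $\Psi$ thus lies along the isoscalar level and $\chi$ along the isovector one, so that $|M|/\kappa\to1$.

Hence $X=\kappa$ in the limit. As $\lambda$ varies, ${\cal A}$ takes all values between $\tanh(\zeta/2)$ and $1$. The choice $\nu e^{2i\delta}=+|\nu|$ with $-1<\lambda<0$ saturates eq.~(\ref{bound}) for negative ${\cal A}$ in the same way. In that case the two terms in eq.~(\ref{tri}) add up to exactly $e^{\zeta/2}$, so eq.~(\ref{main}) is saturated as well.

\section{Variation of $R^{c/n}$ across a resonance}

By eq.~(\ref{dark}), $R=|x_n/x_c|^2$ is a property of the dark wave alone. This wave does not change if any real multiple of the operator $s\,(s,\cdot\,)$ is added to $H$. When the source excites a single level, such a term shifts the position of the resonance by an arbitrary amount. The function $R(E)$ is therefore exactly independent of that position. This extends the conclusion of Ref.~\cite{dlorv}, that the resonant variation predicted in Refs.~\cite{v03,v04} is absent, to all orders and to $W\ne0$.

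According to eq.~(\ref{bound}), the ratio can still go far outside the band (\ref{band}) in two situations. One is a dip in the cross section, where $\tau_p$ is large. The other is a long-lived isovector state, which makes $\tau_d$ large. Nothing reliable is known about such states, but their effect can be bounded on average. We show that
\beq
\left[\int{dE\over2\pi}\,|h(E)|^2X^2(E)\right]^{1/2}\le\epsilon\int_{-\infty}^\infty\|\psi(t)\|\,dt~,
\qquad
\psi(t)=\int{dE\over2\pi}\,h(E)\,e^{-iEt}\,{\Psi_E\over\sqrt J}~.
\label{avg}
\eeq
Here $h$ is any smooth function supported in an energy interval where eq.~(\ref{bound}) applies and $J>0$.

For $\int|h|^2dE/2\pi=1$ the left side is the root mean square of $X$ over the spectrum $|h|^2$. On the right side, $\|\psi(t)\|^2$ is the probability to find the system in the inner region when one pair is produced with this spectrum. By eq.~(\ref{gram}) this probability is fixed by $\Pi$ and the production amplitudes. Neither $\delta_1$ nor $\tau_d$ enters.

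For the derivation, take any fixed inner vector $\Phi$ and use it as a source. By eq.~(\ref{recip}), $|(\chi_E,\Phi)|^2$ does not exceed the total flux produced by $\Phi$. This flux equals $2\pi$ times the spectral density of the full Hamiltonian in the state $\Phi$. The spectral density integrates to at most $\|\Phi\|^2$, and so
\beq
\int{dE\over2\pi}\,|(\chi_E,\Phi)|^2\le\|\Phi\|^2~.
\label{bessel}
\eeq
Inverting the Fourier transform in the definition of $\psi$ gives
\beq
h(E)\,M(E)=-i\int dt\;e^{iEt}\,\big(\chi_E,\,UW\psi(t)\big)~.
\eeq
By eq.~(\ref{bessel}), at each $t$ the integrand has an $L^2(dE/2\pi)$ norm of at most $\epsilon\|\psi(t)\|$. The triangle inequality for this norm, together with $X\le|M|$, proves eq.~(\ref{avg}).

A simpler form holds for an isolated resonance. Suppose that one normalized isoscalar state $e$ is the only one coupled to the photon, $s=e$, and that $W$ annihilates the even states orthogonal to $e$. The isoscalar background scattering and the whole isovector sector remain arbitrary. Define the running width
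\beq
\Gamma(E)={J\over|\Pi|^2}~,
\eeq
which equals $-2\,\Im(1/\Pi)$ when only the two channels are open.

The operator $W$ interchanges even and odd states. The even part of $\chi$ is orthogonal to $e$ and is therefore annihilated by $W$. On the even part of $\Psi$ the operator $W$ gives $\Pi\,We$. It follows that $(U\chi,W\Psi)=-\Pi\,(\chi,We)$, and $\Gamma|M|^2=|(\chi,We)|^2$. Eq.~(\ref{bessel}) with $\Phi=We$ then gives the sum rule
\beq
\int\Gamma(E)\,X^2(E)\,dE\le2\pi\,\epsilon^2~.
\label{sum}
\eeq
It holds to all orders and for any isovector spectrum. Thus an isovector state can produce a large excursion of $R$ only over a correspondingly narrow range of energy.

If $\Gamma$ is constant, the normalized line shape $w(E)$ is a Lorentzian with $\int w^2dE=1/(\pi\Gamma)$. The Cauchy--Schwarz inequality then bounds the average over the resonance:
\beq
\int w(E)\,X(E)\,dE\le\sqrt2\;{\epsilon\over\Gamma}~.
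\label{mean}
\eeq

The constant in eq.~(\ref{sum}) cannot be lowered. Consider two identical free channels, so that $\zeta=0$. Couple them to $e$ by the vertices $(1+\lambda)\,g(r)$ and $(1-\lambda)\,g(r)$, where $g$ is real and vanishes at $r>a$. Then $A_c/A_n=(1+\lambda)/(1-\lambda)$ at all energies, and
\beq
X={2|\lambda|\over1+\lambda^2}~,\qquad\epsilon^2=8\lambda^2\|g\|^2~,\qquad
\int\Gamma\,dE=4\pi\,(1+\lambda^2)\,\|g\|^2~.
\eeq
The last equality is the completeness of the free $P$ waves. The left side of eq.~(\ref{sum}) is thus $2\pi\epsilon^2/(1+\lambda^2)$, which approaches the bound as $\lambda\to0$.

\section{Estimates for the $\psi(3770)$ and $\Upsilon(4S)$ resonances}

For numerical purposes it is enough to keep the mass difference exactly and the Coulomb term in $L_c$ to first order. With $\rho_j=p_ja$ one has
\beq
aL_j={-1+i\rho_j^3\over1+\rho_j^2}+\delta_{jc}\,{\alpha\over v_c}\,{\rho_c\over f^2(\rho_c)}\int_{\rho_c}^\infty f^2(t)\,{dt\over t}+O\!\left({\alpha^2\over v_c^2}\right).
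\eeq
The integral is given in terms of the integral sine and cosine in Ref.~\cite{v04}. We use the masses from Refs.~\cite{pdg,belle}. For $D$ mesons at 3773 MeV they give $p_c=251.5$ MeV and $p_n=285.1$ MeV. For $B$ mesons at 10579.4 MeV they give $p_c=329.6$ MeV and $p_n=321.6$ MeV.

As an example, for $D$ mesons at $a=1.5$ fm one finds $aL_c=-0.205+1.527\,i$ and $aL_n=-0.176+1.786\,i$. The results of eq.~(\ref{zeta}) are collected in Table 1. The omitted higher orders in $\alpha$ can affect the last digit.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|cccc|}
\hline
$a$ (fm) & 0.7 & 1.0 & 1.5 & 2.0\\
\hline
$\psi(3770)$: $\zeta$ & 0.240 & 0.192 & 0.158 & 0.143\\
$\psi(3770)$: $e^{-\zeta}$ & 0.786 & 0.825 & 0.854 & 0.867\\
$\psi(3770)$: $X$ & 0.002 & 0.026 & 0.043 & 0.050\\
\hline
$\Upsilon(4S)$: $\zeta$ & 0.127 & 0.085 & 0.059 & 0.048\\
\hline
\end{tabular}
\caption{The parameter $\zeta$ at the two resonances. The values of $X$ use the ratio measured in Ref.~\cite{bes} and have an experimental error of $0.006$.}
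\end{center}
\end{table}

At the $\psi(3770)$ the measured ratio lies below the band (\ref{band}) for $a$ between 1 and 2 fm, whatever the isovector phase and inelasticity. A preference for $a$ below about $0.7$ fm was already seen in the first-order fit of Ref.~\cite{v18}. The table shows that higher orders do not remove it. On the other hand, the diagonal potentials fitted to the $B$ meson data in Ref.~\cite{sm} have radii of 1.3 to 1.8 fm. If the range for $D$ mesons is similar, isospin must be violated inside it. For $a=1.5$ fm eq.~(\ref{bound}) requires
\beq
\epsilon\sqrt{\tau_p\,\tau_d}\ge0.043\pm0.006~.
\eeq
As in Ref.~\cite{v18}, the observed ratio is taken here without unfolding the initial-state radiation. Each increase of $R$ by $0.01$ from such a correction would lower $X$ by $0.006$.

At the $\Upsilon(4S)$ the measured $\ln R=0.05\pm0.03$ is compatible with eq.~(\ref{band}) for all the values of $a$ in the table. The energy dependence offers a test that does not depend on the normalization of the data. At $W=0$ the change of $\ln R$ between two energies cannot exceed the sum of the two values of $\zeta$. For $a=1.5$ fm these values are $0.12$ at 10570 MeV and $0.04$ at 10590 MeV. We have not applied this test to the fit of Ref.~\cite{belle}, since that requires the correlated errors.

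The size of the inner term for $B$ mesons can only be estimated. For illustration take $a=1.5$ fm, $\epsilon\approx|V(a)|\approx2$ MeV and $\tau_p\approx1/\Gamma\approx(20~{\rm MeV})^{-1}$. For $\tau_d$ take the free $P$-wave value
\beq
\tau_d={a\over v}\left(1+{\sin2\rho\over2\rho}-{2\sin^2\rho\over\rho^2}\right)\approx(12~{\rm MeV})^{-1}~.
\eeq
Then $\kappa\approx0.13$, while the outer contribution to $|{\cal A}|$ is at most $0.03$. The smallness of $\epsilon$ on the scale of the strong interaction therefore does not by itself justify eq.~(\ref{first}), because $\epsilon$ has to be compared with the inverse dwell times. With the same input, eq.~(\ref{sum}) gives $\int X^2dE$ below about $1.3$ MeV, and eq.~(\ref{mean}) gives an average $X$ below $0.14$, for any isovector dynamics.

\section{Discussion of the Kaon production and summary}

For Kaons at the $\phi(1020)$ the source has an isovector part, so that $Us\ne s$. The only change in the derivation of eq.~(\ref{id}) is that $(U\chi,s)=(U\chi,s-Us)$ no longer vanishes. The identity then holds with $W\Psi$ replaced by $W\Psi-s+Us$ in the definition of $M$. Unlike $\Psi/\sqrt J$, the new term $(s-Us)/\sqrt J$ does depend on the position of the resonance. It describes the known interference of the $\phi$ with the isovector continuum \cite{v04,dlorv}. A variation of $R$ across the $\phi$ therefore does not imply a similar effect for heavy mesons.

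To summarize, the first-order formula for the yield ratio is a limiting case of the exact identity (\ref{id}), which allows arbitrary dynamics and arbitrary isospin violation at short distances. The identity gives the all-orders expression (\ref{main}) with a strict error bound, the limits (\ref{bound}) and (\ref{multi}) on the asymmetry, and the limits (\ref{avg}) and (\ref{sum}) on its variation, which are independent of the isovector interaction. The bounds (\ref{main}), (\ref{bound}) and (\ref{sum}) are optimal.

These results are constraints rather than a prediction of $R$. The energy $\epsilon$ is not calculated here from QCD, and at the $\Upsilon(4S)$ peak the limits are several times larger than the observed asymmetry. Their optimality shows that a sharper prediction needs more information on the inner dynamics than the value of $\kappa$. Conversely, scans of the two resonances give $X(E)$ for each assumed range, and thereby lower limits on the isospin violation within the strong-interaction region.

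\end{document}
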